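\documentclass[10pt,reqno]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator*{\argmin}{arg\,min}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}

\title[Fast-rate sparsity regret bounds for arbitrary sequences]
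{Fast-rate sparsity regret bounds for arbitrary sequences at the cost of offline estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study online convex optimization against sparse comparators when an adversary chooses the data. Our main result is a polynomial-time algorithm whose regret is controlled by the quantity that controls the error of the offline Lasso. It applies to all Lipschitz convex losses. Curvature is required only from their sums, and only in a cone around the comparator. For least squares with arbitrary labels, the regret against a $k$-sparse vector is $k/\kappa$ up to logarithmic factors, where $\kappa$ is the compatibility constant of the past covariates. The algorithm restarts a slow-rate learner around a Lasso fitted to its own past predictions. It adapts to $k$ and $\kappa$, it extends to other norms such as the nuclear norm, and a randomized version runs in time $O(dT)$. We also remove the condition on the data when a best-subset solver is available: for exp-concave losses, the midpoint of two perturbed leaders has expected regret $O(k^2\ln(dT))$.
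\end{abstract}

\maketitle

\section{Introduction}

Let $\Theta\subset\R^d$ be a convex set and let $T\ge2$. In each round $t=1,\dots,T$, a learner chooses $\theta_t\in\Theta$ and then discovers a convex loss $\ell_t:\Theta\to\R$. No stochastic model is assumed for the losses. The learner is compared with a fixed $\theta\in\Theta$ through the regret
\begin{equation}\label{eq:regret}
 \Reg_T(\theta):=\sum_{t=1}^T\ell_t(\theta_t)-\sum_{t=1}^T\ell_t(\theta).
\end{equation}
We have in mind a very large $d$ and a comparator $\theta$ with only $k$ non-zero coordinates. A fast-rate sparsity bound is a bound on~\eqref{eq:regret} that is polynomial in $k$ and polylogarithmic in $d$ and $T$. The leading example is least squares, $\ell_t(\theta)=(y_t-x_t^\top\theta)^2$.

Offline, there are two classical ways to reach the corresponding rate. Best subset selection works on every design and is expensive. The Lasso is cheap and works under the compatibility condition. We show that both guarantees survive when the data arrive online and are chosen by an adversary.

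\medskip
\noindent\textbf{Related work.}
Gerchinovitz~\cite{Ger13} proved sparsity regret bounds of order $k\ln(dT)$ for least squares on arbitrary sequences. His forecaster integrates against a heavy-tailed prior, and no polynomial bound on its running time is known. On the $\ell_1$-ball, the standard efficient algorithms have regret of order $\sqrt{T\ln d}$ or $d\ln T$~\cite{CBL06}.

Efficient fast rates are well understood for i.i.d.\ data~\cite{ANW12,SWL14,GW17,GW18,YS26}. Compatibility and restricted isometry conditions have also been used for online regression with limited access to the covariates~\cite{KKLP17,LLXN25}. The logarithmic bounds in that line of work assume that the labels follow a sparse linear model with independent noise.

Our starting point is the adversarial result of Gaillard and Wintenberger~\cite[Theorem~3.3]{GW18}. They assume that \emph{each} loss is strongly convex, and they obtain in near-linear time a regret of order $\min\{\sqrt T,\sqrt k\,T^{1/4},\sqrt{kd}\}$, up to logarithms. They ask whether order $k$ can be reached efficiently. Their assumption also excludes regression, since the Hessian of a single square loss has rank one.

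Our restart scheme is closest to the reduction of Cutkosky and Orabona~\cite{CO18}, which follows Cutkosky and Boahen~\cite{CB17}. It centers a parameter-free learner at an average of its past predictions, and so adapts to the strong convexity of individual losses. Restarts around sparse estimates come from~\cite{ANW12,GW17,GW18}. The offline arguments we use are those of~\cite{BRT09,vdGB09,KLT11,NRWY12}. Some condition on the design is to be expected in polynomial time. There is a conditional lower bound for sparse estimators~\cite{ZWJ14} and evidence of a gap for dense ones~\cite{BDT24,KKMR24}, although the condition can be avoided offline when the support is random~\cite{CMS25}.

An offline optimization oracle does not in general make online learning efficient~\cite{HK16}. It does when the leader can be perturbed in a structured way~\cite{KV05,SKS16,DHL20}, and the regret obtained in those works is of order $\sqrt T$. Charikar, Pabbaraju and Tewari~\cite{CPT26} obtain faster rates for a perturbed leader as a function of the accumulated strong convexity of the losses.

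\medskip
\noindent\textbf{Contributions and outline of the paper.}
Section~\ref{sec:finite} treats the online counterpart of best subset selection. For a finite reference set indexed by $k$-element sets, we show that the midpoint of two perturbed leaders has constant regret for exp-concave losses. After discretization, this gives a sparsity bound with two oracle calls per round and no condition on the design.

Section~\ref{sec:ball} contains the main result, the online counterpart of the Lasso. The algorithm works in sessions of doubling length and searches around a center. A center fitted to the labels can be pulled away from a sparse comparator by the adversary. We fit the center to the learner's \emph{own predictions} instead. These may also be far from the predictions of the comparator. However, the curvature of the losses has then already lowered the regret by exactly this discrepancy, and that gain pays for the poor center.

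The results are the following.\footnote{We write $a\lesssim b$ when $a\le Cb$ for a universal constant $C$. We write $\theta_S$ for the restriction of $\theta$ to a set $S$ of coordinates, and $\cB_1$ for the unit $\ell_1$-ball.}
\begin{itemize}[label={-},leftmargin=15pt]
\item For arbitrary Lipschitz convex losses and a general norm, the regret is bounded by a sum of offline Lasso error bounds (Theorem~\ref{thm:main}). A randomized version achieves this with $3T$ gradient evaluations (Theorem~\ref{thm:replay}).
\item For least squares with adversarial covariates and labels, the regret is linear in $k$ and polylogarithmic in $d$, $T$ and the radius of $\Theta$, under the compatibility condition on the past covariates (Theorem~\ref{thm:ls}). We know of no earlier polynomial-time algorithm with such a guarantee, even for i.i.d.\ covariates with adversarial labels.
\item With a best-subset oracle, the expected regret is $O(k^2\ln(dT))$ for all Lipschitz exp-concave losses, and the predictions are $2k$-sparse (Theorem~\ref{thm:midpoint} and Corollary~\ref{cor:subset}).
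\end{itemize}

\section{Finite reference set}\label{sec:finite}

Let $\cH$ be a family of subsets of $\{1,\dots,N\}$, each with exactly $k$ elements. A point $\theta_h\in\Theta$ is attached to every $h\in\cH$. The family may be far too large to enumerate. The learner has an oracle which, given $w\in\R^N$ and the past losses, returns
\begin{equation}\label{eq:oracle}
 \mathrm{Lead}_t(w)\in\argmin_{h\in\cH}\Big\{\sum_{s<t}\ell_s(\theta_h)+\sum_{i\in h}w_i\Big\}.
\end{equation}
In this section only, we make the following assumption.
\begin{enumerate}[label=(A1)]
\item\label{a:exp} \emph{Exp-concavity.} The losses are fixed before the game. For some $\alpha>0$ and every $t$, the function $e^{-\alpha\ell_t}$ is concave on $\Theta$, and $\alpha|\ell_t(\theta_h)-\ell_t(\theta_{h'})|\le1$ for all $h,h'\in\cH$.
\end{enumerate}
The last requirement can always be met by decreasing $\alpha$.

\subsection{Fast rate from two perturbed leaders}

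A single perturbed leader cannot benefit from the curvature of the loss, since it never leaves the set $\{\theta_h:h\in\cH\}$. Two of them are enough.

\begin{algorithm}[ht]
\caption{Midpoint of two perturbed leaders}\label{alg:midpoint}
\textbf{Input:} $\eta>0$.\\
For $t=1,\dots,T$:
\begin{itemize}[label={--}]
\item draw fresh vectors $\xi,\xi'\in\R^N$ with independent standard exponential coordinates;
\item compute $h_t=\mathrm{Lead}_t(-\xi/\eta)$ and $h'_t=\mathrm{Lead}_t(-\xi'/\eta)$;
\item predict $\theta_t=(\theta_{h_t}+\theta_{h'_t})/2$.
\end{itemize}
\end{algorithm}

\begin{theorem}\label{thm:midpoint}
Under~\ref{a:exp}, Algorithm~\ref{alg:midpoint} with $\eta=\alpha/(50k)$ satisfies, for every $h\in\cH$,
\[
 \E\big[\Reg_T(\theta_h)\big]\le\frac{50\,k^2(1+\ln N)}{\alpha}.
\]
\end{theorem}

\begin{proof}[Sketch of proof]
Let $V_t$ be the variance of $\ell_t(\theta_{h_t})$. We show that a single perturbed leader has expected regret at most $k(1+\ln N)/\eta+8.1\,k\eta\sum_tV_t$. Taking the midpoint lowers the expected loss of round $t$ by at least $\alpha V_t/6$, which cancels the second term. The full proof is in Appendix~\ref{app:midpoint}.
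\end{proof}

The proof refines the shift argument of Kalai and Vempala~\cite{KV05} within the potential-based analysis of~\cite{ALST14}. Averaging two members of a finite class to obtain a fast rate is a known device in the batch setting~\cite{Aud07,KRV24}. Exponential weights would save a factor $k$, but they require summing over $\cH$ rather than optimizing over it.

\subsection{Sparse prediction with no condition on the design}

Take $\Theta=\cB_1$ and $1\le k\le d$. The ground set now consists of the pairs $(i,v)$, where $i$ is a coordinate and $v\in[-1,1]$ is a multiple of $1/(kT)$. Thus $N\le3dkT$. Let $\cH$ contain every set $h$ of $k$ pairs with distinct coordinates such that $\theta_h:=\sum_{(i,v)\in h}v\,e_i$ belongs to $\cB_1$. For the square loss, \eqref{eq:oracle} is then best subset selection over a grid, with a coordinate-separable penalty.

\begin{corollary}\label{cor:subset}
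Let the losses be fixed in advance, $G$-Lipschitz for $\|\cdot\|_1$, and $\alpha$-exp-concave on $\cB_1$ with $\alpha\le1/(2G)$. Then Algorithm~\ref{alg:midpoint} makes $2k$-sparse predictions, and for every $k$-sparse $\theta\in\cB_1$,
\[
 \E\big[\Reg_T(\theta)\big]\le\frac{50\,k^2\big(1+\ln(3dkT)\big)}{\alpha}+G.
\]
\end{corollary}

\begin{proof}
Each loss varies by at most $2G$ on $\cB_1$, so~\ref{a:exp} holds. Rounding the coordinates of $\theta$ toward zero gives some $\theta_h$ with $\|\theta_h-\theta\|_1\le1/T$. Hence $\Reg_T(\theta)\le\Reg_T(\theta_h)+G$, and Theorem~\ref{thm:midpoint} applies.
\end{proof}

Gerchinovitz~\cite{Ger13} asked for a forecaster that has both sparse outputs and a sparsity regret bound. Corollary~\ref{cor:subset} gives one on $\cB_1$, in expectation, for a known $k$ and with $k^2$ in place of $k$.

\section{Online optimization in a norm ball}\label{sec:ball}

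We now give up the oracle. Let $\|\cdot\|$ be a norm on $\R^d$ with dual norm $\|\cdot\|_*$. Let $\Theta$ be closed and convex with $0\in\Theta\subseteq\{\theta:\|\theta\|\le U\}$, where $U\ge1$. The loss $\ell_t$ may depend on $\theta_1,\dots,\theta_t$. We use two assumptions.
\begin{enumerate}[label=(A\arabic*),start=2]
\item\label{a:lip} \emph{Bounded gradients.} Once $\ell_t$ is revealed, the learner can evaluate at any $\theta\in\Theta$ a subgradient $\nabla\ell_t(\theta)$, and $\|\nabla\ell_t(\theta)\|_*\le G$.
\item\label{a:slow} \emph{Slow rate on the unit ball.} For every $n$, an online algorithm is available that plays points $u_i$ of the unit ball and ensures $\sum_{i\le n'}h_i^\top(u_i-u)\le\sqrt{Ln}$ for all $n'\le n$ and all $\|u\|\le1$, whenever $\|h_i\|_*\le1$ for all $i$.
\end{enumerate}
Assumption~\ref{a:slow} concerns only the norm. For $\|\cdot\|_1$, exponential weights on the $2d$ vertices give $L=2\ln(2d)$~\cite[Theorem~2.2]{CBL06}. For the nuclear norm on $d_1\times d_2$ matrices, matrix exponential weights give $L\lesssim\ln(d_1+d_2)$~\cite{AK07}. We set
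\[
 \Lambda:=\max\{L,\ \ln(2UT^2)\},
\]
so that $\Lambda\lesssim\ln(dUT)$ for the $\ell_1$-norm.

\subsection{Warmup: regret bound for a fixed center}

We need a learner whose regret is proportional to the distance from the comparator to a given point. Such learners are known~\cite{OP16,CO18}. Appendix~\ref{app:center} builds the version below from the reductions of~\cite{CO18}.

\begin{lemma}\label{lem:center}
Assume~\ref{a:slow}. For every $c\in\Theta$ and $n\le T$, there is an online algorithm $\cA(c,n,G)$ that plays points $w_i\in\Theta$ and has the following property. If it receives vectors with $\|g_i\|_*\le G$, then for all $n'\le n$ and $\theta\in\Theta$,
\[
 \sum_{i\le n'}g_i^\top(w_i-\theta)\le\frac{2G}{T}+6G\sqrt{\Lambda n}\,\|\theta-c\|.
\]
When $\Theta$ is an $\ell_1$-ball centered at $0$, each step takes $O(d)$ arithmetic operations.
\end{lemma}

\subsection{Fast-rate regret bound under adversarial data}

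Write $g_t=\nabla\ell_t(\theta_t)$ and define the \emph{residual}
\begin{equation}\label{eq:residual}
 D_t(\theta):=\ell_t(\theta)-\ell_t(\theta_t)-g_t^\top(\theta-\theta_t)\ \ge\ 0 .
\end{equation}
It is a convex function of $\theta$, known to the learner after round $t$. For the square loss it equals $(x_t^\top\theta-x_t^\top\theta_t)^2$, which is the original loss with the label replaced by the learner's prediction. By definition,
\begin{equation}\label{eq:identity}
 \Reg_T(\theta)=\sum_{t=1}^Tg_t^\top(\theta_t-\theta)-\sum_{t=1}^TD_t(\theta).
\end{equation}

Let $J=\lfloor\log_2T\rfloor+1$. For $0\le j<J$, session $j$ is the set $\cT_j$ of rounds $t\le T$ with $2^j\le t<2^{j+1}$. Fix a memory length $m\in\{1,\dots,J\}$. The \emph{window} $I_j$ is the union of the sessions $\cT_i$ with $\max(0,j-m)\le i<j$. Thus $I_j$ is the previous session when $m=1$, and it is the whole past when $m=J$. We have $I_0=\emptyset$, and $2^{j-1}\le|I_j|<2^j$ for $j\ge1$. Set
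\begin{equation}\label{eq:tuning}
 \nu_j:=6G\sqrt{\Lambda2^j},\qquad \lambda_j:=16m\,\nu_j,\qquad
 F_j(c):=\sum_{s\in I_j}D_s(c)+\lambda_j\|c\|.
\end{equation}

\begin{algorithm}[ht]
\caption{Self-Lasso}\label{alg:self}
\textbf{Input:} $T$, $G$, and $m\in\{1,\dots,J\}$.\\
For $j=0,\dots,J-1$:
\begin{itemize}[label={--}]
\item compute a center $c_j\in\argmin_{c\in\Theta}F_j(c)$ and start a new copy of $\cA(c_j,2^j,G)$;
\item for $t\in\cT_j$, predict its output $\theta_t$, send it $g_t$, and store $D_t$.
\end{itemize}
\end{algorithm}

The regret is expressed through the following quantities. They depend on the losses but not on the learner's predictions.

\begin{definition}[curvature and bias]\label{def:bias}
For a set $I$ of rounds, $\theta,c\in\Theta$ and $\lambda>0$, let
\begin{align*}
 C_I(\theta,c)&:=\sum_{s\in I}\Big(\ell_s(\theta)+\ell_s(c)-2\ell_s\Big(\frac{\theta+c}{2}\Big)\Big)\ \ge\ 0,\\
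 B_I(\theta,\lambda)&:=\sup_{c\in\Theta}\Big\{\lambda\Big(\|\theta\|-\|c\|+\tfrac12\|c-\theta\|\Big)-C_I(\theta,c)\Big\}.
\end{align*}
\end{definition}

For least squares, $C_I(\theta,c)=\frac12\sum_{s\in I}(x_s^\top(c-\theta))^2$. Up to constants, $B_I$ is then the remainder term in the proof of the sharp oracle inequality for the Lasso on the design $(x_s)_{s\in I}$~\cite{KLT11}. Closely related quantities bound the error of the Lasso from below~\cite{Bel18,vdG18}.

\begin{theorem}\label{thm:main}
Assume~\ref{a:lip} and~\ref{a:slow}. For every sequence of convex losses and every $\theta\in\Theta$, Algorithm~\ref{alg:self} satisfies
\[
 \Reg_T(\theta)\le2G+\frac1{8m}\sum_{j=0}^{J-1}B_{I_j}(\theta,\lambda_j).
\]
\end{theorem}

\begin{proof}
Fix $\theta$ and $j$. Write $B_j=B_{I_j}(\theta,\lambda_j)$ and $D_{I_j}=\sum_{s\in I_j}D_s$. The function $D_s-\ell_s$ is affine, so $C_{I_j}$ is unchanged when each $\ell_s$ is replaced by $D_s$. Since $D_s\ge0$ at the midpoint,
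\[
 C_{I_j}(\theta,c)\le D_{I_j}(\theta)+D_{I_j}(c)\qquad\text{for all }c\in\Theta.
\]
By the definition of $B_j$, it follows that for all $c\in\Theta$,
\begin{align}
 \frac{\lambda_j}2\|c-\theta\|
 &\le B_j+\lambda_j\|c\|-\lambda_j\|\theta\|+D_{I_j}(c)+D_{I_j}(\theta)\nonumber\\
 &=B_j+2D_{I_j}(\theta)+F_j(c)-F_j(\theta).\label{eq:key}
\end{align}
Take $c=c_j$, for which $F_j(c_j)\le F_j(\theta)$, and multiply by $2\nu_j/\lambda_j=1/(8m)$. Together with Lemma~\ref{lem:center}, this gives
\begin{equation}\label{eq:session}
 \sum_{t\in\cT_j}g_t^\top(\theta_t-\theta)\le\frac{2G}T+\nu_j\|c_j-\theta\|
 \le\frac{2G}T+\frac{B_j}{8m}+\frac{D_{I_j}(\theta)}{4m}.
\end{equation}
Each round lies in at most $m$ windows. The last terms of~\eqref{eq:session} therefore add up to at most $\frac14\sum_tD_t(\theta)$, and the negative term of~\eqref{eq:identity} absorbs them. We conclude with $J\le T$.
\end{proof}

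By~\eqref{eq:key}, minimizing $F_j$ only up to an additive error $\epsilon_j$ increases the bound by $\sum_j\epsilon_j/(8m)$. The algorithm thus needs $J$ approximate convex minimizations, and it runs in polynomial time on the $\ell_1$-ball and on the nuclear-norm ball.

We now specialize to $\|\cdot\|_1$. For a set $S$ of $k\ge1$ coordinates, let $\kappa_I(\theta,S)$ be the supremum of the $\kappa\ge0$ such that
\begin{equation}\label{eq:kappa}
 \frac{C_I(\theta,\theta+\Delta)}{|I|}\ge\frac{\kappa}{k}\,\|\Delta_S\|_1^2
 \qquad\text{whenever }\theta+\Delta\in\Theta\text{ and }\|\Delta_{S^c}\|_1\le3\|\Delta_S\|_1 ,
\end{equation}
with the convention $\kappa_\emptyset=0$. The next corollary is proved in Appendix~\ref{app:bias}.

\begin{corollary}\label{cor:l1}
Assume~\ref{a:lip} for the $\ell_1$-norm. Simultaneously for all $\theta\in\Theta$ and all $S$, with $k=|S|\ge1$, Algorithm~\ref{alg:self} satisfies
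\[
 \Reg_T(\theta)\lesssim G+G\sqrt{\Lambda T}\,\|\theta_{S^c}\|_1
 +\sum_{j=0}^{J-1}\min\Big\{G\|\theta\|_1\sqrt{\Lambda2^j},\ \frac{m\,G^2\Lambda\,k}{\kappa_{I_j}(\theta,S)}\Big\}.
\]
\end{corollary}

The slow rate $G\|\theta\|_1\sqrt{\Lambda T}$ is always retained. Suppose now that $\theta$ is supported in $S$ and that $\kappa_{I_j}(\theta,S)\ge\kappa$ for all $j$ with $2^j>t_0$, where $t_0\ge1$. Then
\begin{equation}\label{eq:fast}
 \Reg_T(\theta)\lesssim G+G\|\theta\|_1\sqrt{\Lambda t_0}+\frac{m\,G^2\Lambda\,k\ln T}{\kappa}.
\end{equation}
The algorithm does not know $k$, $\kappa$ or $t_0$. Condition~\eqref{eq:kappa} involves only the sum of the losses over a window. No single loss has to be strongly convex, exp-concave or smooth.

If the losses happen to be $\mu$-strongly convex for $\|\cdot\|_2$, then $C_I(\theta,\theta+\Delta)\ge\mu|I|\,\|\Delta\|_2^2/4$. So~\eqref{eq:fast} holds with $t_0=1$ and $\kappa=\mu/4$, which is the order $k$ asked for in~\cite{GW18}.

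\begin{remark}[low rank]\label{rem:rank}
Let $\|\cdot\|$ be the nuclear norm, so that $G$ bounds the operator norm of the gradients. Let $\theta$ have rank $r$. Let $Q\Delta$ be the matrix $\Delta$ projected on the left and on the right onto the orthogonal complements of the column and row spaces of $\theta$. Suppose that for all $j$ with $2^j>t_0$ we have $C_{I_j}(\theta,\theta+\Delta)\ge\kappa|I_j|\,\|\Delta\|_F^2$ whenever $\theta+\Delta\in\Theta$ and $\|Q\Delta\|\le3\|\Delta-Q\Delta\|$. Then~\eqref{eq:fast} holds with $k=2r$ and with $\|\theta\|$ in place of $\|\theta\|_1$; see Appendix~\ref{app:bias}.
\end{remark}

\begin{remark}[weaker curvature]\label{rem:beta}
Let $\theta$ be supported in $S$ and let $m=1$. Suppose that~\eqref{eq:kappa} holds on every $I_j$ with $j\ge1$ after raising its left-hand side to a power $\beta\in(0,1]$, as in a {\L}ojasiewicz inequality. Appendix~\ref{app:bias} shows that the same algorithm then satisfies
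\[
 \frac{\Reg_T(\theta)}{T}\lesssim\frac{G+G\|\theta\|_1\sqrt\Lambda}{T}
 +\Big(\frac{G^2\Lambda k}{\kappa T}\Big)^{\frac1{2-\beta}}\ln T .
\]
\end{remark}

\subsection{Linear running time by replaying the past}

The centers can be computed by a second copy of the learner of Lemma~\ref{lem:center}, run on past losses drawn at random. We replace the computation of $c_j$ in Algorithm~\ref{alg:self} by Algorithm~\ref{alg:replay}.

\begin{algorithm}[ht]
\caption{Computation of $c_j$ by replay}\label{alg:replay}
If $\lambda_j\ge2G|I_j|$, return $c_j=0$.\\
Otherwise set $n=2^j$ and start $\cA(c_{j-1},n,4G)$. For $i=1,\dots,n$:
\begin{itemize}[label={--}]
\item get its output $w_i$, draw $s_i$ uniformly from $I_j$, and pick a subgradient $v_i$ of $\|\cdot\|$ at $w_i$;
\item send it $\gamma_i=\frac{|I_j|}{n}\big(\nabla\ell_{s_i}(w_i)-g_{s_i}\big)+\frac{\lambda_j}{n}v_i$.
\end{itemize}
Return $c_j=\frac1n\sum_{i=1}^nw_i$.
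\end{algorithm}

\begin{theorem}\label{thm:replay}
Assume~\ref{a:lip} and~\ref{a:slow}. With the centers of Algorithm~\ref{alg:replay}, for every fixed $\theta\in\Theta$,
\[
 \E\big[\Reg_T(\theta)\big]\le6G+\frac1{2m}\sum_{j=0}^{J-1}\E\big[B_{I_j}(\theta,\lambda_j)\big].
\]
The algorithm evaluates at most $3T$ subgradients. On an $\ell_1$-ball centered at $0$, it uses $O(dT)$ further arithmetic operations.
\end{theorem}

The proof is in Appendix~\ref{app:replay}. The replay does not find an accurate minimizer of $F_j$. Its error is proportional to $\|c_{j-1}-\theta\|$, and this is small enough to give a contraction from one session to the next. For losses fixed in advance, Corollary~\ref{cor:l1} and Remarks~\ref{rem:rank} and~\ref{rem:beta} therefore hold in expectation at the cost of a constant number of gradient steps per round, on average.

\subsection{Fast-rate sparsity regret bound for least squares}

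For a positive semidefinite matrix $\Sigma$ and a set $S$ of $k$ coordinates, the compatibility constant~\cite{vdGB09} is
\[
 \phi^2(\Sigma,S):=\inf\Big\{\frac{k\,\Delta^\top\Sigma\Delta}{\|\Delta_S\|_1^2}\ :\ \Delta\ne0,\ \|\Delta_{S^c}\|_1\le3\|\Delta_S\|_1\Big\}.
\]
It is at least the restricted eigenvalue of~\cite{BRT09}. For $j\ge1$, let $\widehat\Sigma_j=|I_j|^{-1}\sum_{s\in I_j}x_sx_s^\top$. If $\ell_t(\theta)=f_t(x_t^\top\theta)$ with $f_t''\ge\mu$ on the relevant range, then
\begin{equation}\label{eq:glm}
 \kappa_{I_j}(\theta,S)\ge\frac\mu4\,\phi^2(\widehat\Sigma_j,S),
\end{equation}
whatever the labels. Corollary~\ref{cor:l1} thus covers least squares and logistic regression on a ball.

For least squares we can also make the dependence on the radius logarithmic, as in~\cite{Ger13}. Let $\|x_t\|_\infty\le1$ and $|y_t|\le Y$ with $Y\ge1$. After seeing $x_t$, the learner predicts the value $\hat y_t$ of $x_t^\top\theta_t$ clipped to $[-Y,Y]$. It runs Algorithm~\ref{alg:self} on $\Theta=\{\theta:\|\theta\|_1\le U\}$ with
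\begin{equation}\label{eq:clip}
 G=4Y,\qquad g_t=2(\hat y_t-y_t)x_t,\qquad D_t(\theta)=(x_t^\top\theta-\hat y_t)^2 .
\end{equation}
Each center is then an ordinary Lasso, constrained to $\Theta$, with responses $\hat y_s$.

\begin{theorem}\label{thm:ls}
Consider any such sequence $(x_t,y_t)$. For every $j_0\ge1$, every set $S$ of $k\ge1$ coordinates and every $\theta\in\Theta$ supported in $S$,
\[
 \sum_{t=1}^T(y_t-\hat y_t)^2-\sum_{t=1}^T(y_t-x_t^\top\theta)^2
 \lesssim Y^2\Big(2^{j_0}+m\,k\ln(dUT)\sum_{j=j_0}^{J-1}\frac1{\phi^2(\widehat\Sigma_j,S)}\Big).
\]
\end{theorem}

The proof is in Appendix~\ref{app:ls}. Take $m=J$. If the Gram matrices of the dyadic prefixes have compatibility constant at least $\kappa$ from time $2^{j_0}$ on, the bound is
\[
 Y^2\Big(2^{j_0}+\frac{k\ln(dUT)\ln^2T}{\kappa}\Big).
\]
If the same holds for the individual sessions, the choice $m=1$ saves a factor $\ln T$. The radius needs no tuning, since $U$ may be any fixed power of $dT$.

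The condition holds automatically when the covariates carry some randomness.

\begin{corollary}\label{cor:random}
Let $\Theta=\cB_1$, $\|x_t\|_\infty\le1$ and $|y_t|\le1$. Suppose that $(x_t)$ is adapted to a filtration $(\cF_t)$ and that $\E[x_tx_t^\top\mid\cF_{t-1}]\succeq\Sigma\succeq0$ for all $t$. The labels are arbitrary. Let $\delta\in(0,1)$ and run Algorithm~\ref{alg:self} with $m=1$ on the square losses. With probability at least $1-\delta$, for all $S$ and all $\theta\in\cB_1$ supported in $S$,
\[
 \Reg_T(\theta)\lesssim\frac{|S|\ln(dT/\delta)\ln T}{\phi^2(\Sigma,S)}.
\]
\end{corollary}

This includes i.i.d.\ covariates. It also includes an adaptive adversary whose covariates are perturbed by bounded independent noise of covariance $\sigma^2I$, in which case $\phi^2\ge\sigma^2$. The proof is in Appendix~\ref{app:random}.

\begin{remark}[why the condition bears on prefixes]\label{rem:prefix}
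Assuming compatibility only for the Gram matrix of all $T$ rounds would not make the problem easier than assuming nothing. Let $T$ be even with $T\ge4096\,k^2\ln(4d^2)$. Take any sequence of length $T/2$ with $\|x_t\|_\infty\le1$ and $|y_t|\le1$, and any $k$-sparse $\theta\in\cB_1$. By Appendix~\ref{app:random}, we can append $T/2$ sign vectors so that the final Gram matrix has $\phi^2\ge1/4$ for all $S$ with $|S|\le k$. Give them the labels $x_t^\top\theta$. The comparator has zero loss on these rounds, so the regret on the arbitrary first half is at most the total regret.
\end{remark}

\section*{Conclusion}

Up to logarithmic factors, the Lasso's guarantee holds online against an adversary, under the same condition on the past design and at the same computational cost. With a best-subset oracle, a fast rate holds with no condition on the design.

We do not obtain a polynomial-time fast rate for every design. Nor do we know whether the factor $k^2$ of Corollary~\ref{cor:subset} can be reduced to $k$ with two oracle calls per round. Condition~\eqref{eq:kappa} concerns the realized losses, so our results do not replace the i.i.d.\ theorem of~\cite{GW18}, which assumes curvature only in expectation. Finally, Algorithm~\ref{alg:self} stores past losses, and we leave open whether $O(d)$ memory is enough.

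\appendix

\section{Properties of the bias}\label{app:bias}

The following lemma is the cone argument of the offline theory~\cite{BRT09,NRWY12}.

\begin{lemma}\label{lem:bias}
Let $\theta\in\Theta$ and $\lambda>0$.
\begin{enumerate}[label=(\roman*)]
\item We always have $0\le B_I(\theta,\lambda)\le\frac32\lambda\|\theta\|$.
\item Let $P$ and $Q$ be linear maps whose sum is the identity. Let $\rho\ge0$ be such that $\|\theta+Q\Delta\|\ge\|\theta\|+\|Q\Delta\|-\rho$ for all $\Delta$. Suppose that $I\ne\emptyset$ and that, for some $k,\kappa>0$ and $\beta\in(0,1]$,
\[
 \frac\kappa k\|P\Delta\|^2\le\Big(\frac{C_I(\theta,\theta+\Delta)}{|I|}\Big)^\beta
 \quad\text{whenever }\theta+\Delta\in\Theta\text{ and }\|Q\Delta\|\le3\|P\Delta\|.
\]
Then
\[
 B_I(\theta,\lambda)\le\lambda\rho+|I|\Big(\frac{9k\lambda^2}{4\kappa|I|^2}\Big)^{\frac1{2-\beta}}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The lower bound follows by taking $c=\theta$. The upper bound follows from $C_I\ge0$ and $\|c-\theta\|\le\|c\|+\|\theta\|$.

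(ii) Let $c=\theta+\Delta\in\Theta$. We have
\[
 \|c\|\ge\|\theta+Q\Delta\|-\|P\Delta\|\ge\|\theta\|+\|Q\Delta\|-\|P\Delta\|-\rho ,
\]
and therefore
\[
 \|\theta\|-\|c\|+\tfrac12\|\Delta\|\le\rho+\tfrac32\|P\Delta\|-\tfrac12\|Q\Delta\|.
\]
If $\|Q\Delta\|>3\|P\Delta\|$, the expression in the supremum defining $B_I$ is at most $\lambda\rho$. Otherwise, set $a=C_I(\theta,c)/|I|$ and $b=\frac{3\lambda}{2|I|}\sqrt{k/\kappa}$. The expression is then at most $\lambda\rho+|I|(b\,a^{\beta/2}-a)$. The last bracket is positive only when $a<b^{2/(2-\beta)}$, and in that case it is at most $b\,a^{\beta/2}\le b^{2/(2-\beta)}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:l1}]
For the $\ell_1$-norm, take $P\Delta=\Delta_S$ and $Q\Delta=\Delta_{S^c}$. The triangle inequality on $S^c$ shows that $\rho=2\|\theta_{S^c}\|_1$ is admissible. Recall that $\lambda_j=96mG\sqrt{\Lambda2^j}$, and that $|I_j|\ge2^{j-1}$ for $j\ge1$. Both parts of Lemma~\ref{lem:bias}, with $\beta=1$, give
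\[
 \frac{B_{I_j}(\theta,\lambda_j)}{8m}\le24G\sqrt{\Lambda2^j}\,\|\theta_{S^c}\|_1
 +\min\Big\{18G\|\theta\|_1\sqrt{\Lambda2^j},\ \frac{5184\,mG^2\Lambda k}{\kappa_{I_j}(\theta,S)}\Big\}.
\]
We insert this into Theorem~\ref{thm:main} and use $\sum_{j<J}2^{j/2}\le4\sqrt T$.
\end{proof}

\begin{proof}[Proof of Remark~\ref{rem:rank}]
The matrices $\theta$ and $Q\Delta$ have orthogonal column spaces and orthogonal row spaces. Their nuclear norms therefore add, and we may take $\rho=0$. The matrix $P\Delta=\Delta-Q\Delta$ has rank at most $2r$, and $P$ is an orthogonal projection for the Frobenius inner product. Hence $\|P\Delta\|^2\le2r\|\Delta\|_F^2$. Lemma~\ref{lem:bias} applies with $k=2r$ and $\beta=1$, and we conclude as for Corollary~\ref{cor:l1}.
\end{proof}

\begin{proof}[Proof of Remark~\ref{rem:beta}]
Lemma~\ref{lem:bias}(i) gives $B_{I_0}(\theta,\lambda_0)\lesssim G\|\theta\|_1\sqrt\Lambda$. For $j\ge1$, part (ii) with $\rho=0$ gives
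\[
 B_{I_j}(\theta,\lambda_j)\lesssim2^j\Big(\frac{G^2\Lambda k}{\kappa2^j}\Big)^{\frac1{2-\beta}}
 \le T\Big(\frac{G^2\Lambda k}{\kappa T}\Big)^{\frac1{2-\beta}},
\]
because $1/(2-\beta)\le1$ and $2^j\le T$. There are $J-1\lesssim\ln T$ such terms in Theorem~\ref{thm:main}.
\end{proof}

\section{Proofs}

\subsection{Proof of Theorem~\ref{thm:midpoint}}\label{app:midpoint}

We may assume $|\cH|\ge2$. Write $\xi(h)=\sum_{i\in h}\xi_i$. For $z\in\R^{\cH}$, call $z_h+\xi(h)$ the score of $h$. Ties have probability zero. Define
\[
 M_h(z)=z_h+\xi(h)-\max_{h'\ne h}\{z_{h'}+\xi(h')\},\qquad
 p_h(z)=\P\big(M_h(z)>0\big),
\]
and let $\Phi(z)=\E\max_h\{z_h+\xi(h)\}$.

\begin{lemma}\label{lem:variance}
Let $z,v\in\R^{\cH}$ and $\omega=\max_hv_h-\min_hv_h$. Let $H$ have law $p(z)$. Then
\[
 \Phi(z+v)\le\Phi(z)+\E[v_H]+4k\,(1+e^{k\omega})\Var(v_H).
\]
\end{lemma}

\begin{proof}
Fix $h$ and $\delta\ge0$, and add $\delta$ to the $k$ coordinates of $\xi$ indexed by $h$. The score of $h$ increases by $k\delta$. Any other member of $\cH$ shares at most $k-1$ elements with $h$, so its score increases by at most $(k-1)\delta$. This translation therefore maps $\{M_h(z)>0\}$ into $\{M_h(z)>\delta\}$. It multiplies the density of $\xi$ by $e^{-k\delta}$. Hence, for every $z$,
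\begin{equation}\label{eq:gap}
 \P\big(M_h(z)>\delta\big)\ge e^{-k\delta}p_h(z)
 \qquad\text{and}\qquad
 \P\big(0<M_h(z)\le\delta\big)\le k\delta\,p_h(z).
\end{equation}
Since $M_h(z)\ge M_h(z+v)-\omega$, the first inequality applied at $z+v$ gives
\begin{equation}\label{eq:ratio}
 p_h(z+v)\le e^{k\omega}p_h(z).
\end{equation}

Adding a constant to $v$, we may assume $\E[v_H]=0$. Realize $H$ and $H'$ as the members with the best score for $z$ and for $z+v$, using the same $\xi$. Let
\[
 \Gamma=\big(z_{H'}+v_{H'}+\xi(H')\big)-\big(z_H+v_H+\xi(H)\big),\qquad
 \Gamma'=\big(z_H+\xi(H)\big)-\big(z_{H'}+\xi(H')\big).
\]
Both are non-negative, $\Gamma+\Gamma'=v_{H'}-v_H$, and $\E[\Gamma]=\Phi(z+v)-\Phi(z)$.

If $H=H'$, then $\Gamma=0$. Otherwise $M_H(z)\le\Gamma'$ and $M_{H'}(z+v)\le\Gamma$. In that case $\Gamma$, $M_H(z)$ and $M_{H'}(z+v)$ are all at most $2\max\{|v_H|,|v_{H'}|\}$. So in all cases
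\[
 \Gamma\le2|v_H|\,\mathbf 1\{M_H(z)\le2|v_H|\}+2|v_{H'}|\,\mathbf 1\{M_{H'}(z+v)\le2|v_{H'}|\}.
\]
Taking expectations and using~\eqref{eq:gap} and~\eqref{eq:ratio},
\[
 \E[\Gamma]\le4k\sum_hv_h^2\big(p_h(z)+p_h(z+v)\big)\le4k(1+e^{k\omega})\sum_hp_h(z)v_h^2 .\qedhere
\]
\end{proof}

Let $z^{(t)}_h=-\eta\sum_{s\le t}\ell_s(\theta_h)$. The leaders $h_t$ and $h'_t$ are independent with law $p(z^{(t-1)})$. Put $a=\ell_t(\theta_{h_t})$, $b=\ell_t(\theta_{h'_t})$ and $V_t=\Var(a)$. We apply Lemma~\ref{lem:variance} with $v_h=-\eta\ell_t(\theta_h)$. By~\ref{a:exp}, $k\omega\le1/50$, so $4(1+e^{k\omega})\le8.1$. Thus
\[
 \E[a]\le\frac{\Phi(z^{(t-1)})-\Phi(z^{(t)})}{\eta}+8.1\,k\eta\,V_t .
\]
By exp-concavity, and since $\ln\cosh x\ge x^2/3$ for $|x|\le1$,
\[
 \ell_t(\theta_t)\le-\frac1\alpha\ln\frac{e^{-\alpha a}+e^{-\alpha b}}2
 =\frac{a+b}2-\frac1\alpha\ln\cosh\frac{\alpha(a-b)}2
 \le\frac{a+b}2-\frac{\alpha(a-b)^2}{12}.
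\]
Therefore $\E[\ell_t(\theta_t)]\le\E[a]-\alpha V_t/6$. We have $8.1\,k\eta=0.162\,\alpha\le\alpha/6$, so the variance terms cancel and
\[
 \sum_{t=1}^T\E[\ell_t(\theta_t)]\le\frac{\Phi(0)-\Phi(z^{(T)})}\eta .
\]
Finally, $\Phi(0)\le k\,\E\max_i\xi_i\le k(1+\ln N)$, and $\Phi(z^{(T)})\ge-\eta\sum_t\ell_t(\theta_h)$ for every $h$. \qed

\subsection{Proof of Lemma~\ref{lem:center}}\label{app:center}

Let $r=\|\theta-c\|\le2U$. If $n\le4\Lambda$, the algorithm always plays $c$, and the sum is at most $Gnr\le2G\sqrt{\Lambda n}\,r$.

Otherwise let $\eta=\sqrt{\Lambda/n}<1/2$ and $W_0=1/T$. At step $i$, the algorithm does the following.
\begin{itemize}[label={--}]
\item It gets $u_i$ from the learner of~\ref{a:slow}, and sets $b_i=\eta W_{i-1}$ and $z_i=c+b_iu_i$.
\item It plays a point $w_i\in\Theta$ nearest to $z_i$ for $\|\cdot\|$, and receives $g_i$.
\item It picks a subgradient $v_i$ of $\dist(\cdot,\Theta)$ at $z_i$, and sends $h_i=(g_i+Gv_i)/(2G)$ to the learner of~\ref{a:slow}.
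\item It sets $a_i=h_i^\top u_i$ and $W_i=W_{i-1}(1-\eta a_i)$.
\end{itemize}
The distance to $\Theta$ is convex and $1$-Lipschitz, so $\|h_i\|_*\le1$ and $|a_i|\le1$. It vanishes at $\theta$, so $\dist(z_i,\Theta)\le v_i^\top(z_i-\theta)$. Hence
\[
 g_i^\top(w_i-\theta)\le g_i^\top(z_i-\theta)+G\dist(z_i,\Theta)\le2G\,h_i^\top(z_i-\theta).
\]
Write $\theta-c=ru$ with $\|u\|\le1$, and let $A=-\sum_{i\le n'}a_i$. Since $b_ia_i=W_{i-1}-W_i$,
\begin{equation}\label{eq:bet}
 \sum_{i\le n'}h_i^\top(z_i-\theta)=\sum_{i\le n'}(b_i-r)a_i+r\sum_{i\le n'}h_i^\top(u_i-u)
 \le W_0-W_{n'}+rA+r\sqrt{\Lambda n}.
\end{equation}
The inequality $\ln(1+x)\ge x-x^2$, valid for $|x|\le1/2$, gives $\ln(W_{n'}/W_0)\ge\eta A-\Lambda$. We also have $\ln x\le\Lambda+xe^{-\Lambda}$ for all $x>0$. Therefore
\[
 rA\le\frac{2r\Lambda}\eta+\frac{rTe^{-\Lambda}}\eta\,W_{n'}\le2r\sqrt{\Lambda n}+W_{n'},
\]
where we used $r\le2U$, $1/\eta\le T$ and $e^\Lambda\ge2UT^2$. So~\eqref{eq:bet} is at most $1/T+3r\sqrt{\Lambda n}$. Multiplying by $2G$ proves the bound.

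On the $\ell_1$-ball of radius $U$, we can take $w_i=z_i\min\{1,U/\|z_i\|_1\}$. We take $v_i=\operatorname{sign}(z_i)$ if $\|z_i\|_1>U$, and $v_i=0$ otherwise. These operations and the update of exponential weights cost $O(d)$. \qed

\subsection{Proof of Theorem~\ref{thm:replay}}\label{app:replay}

We keep the notation $B_j$ and $D_{I_j}$ from the proof of Theorem~\ref{thm:main}. Let $\E_j$ denote the expectation conditional on everything that precedes the computation of $c_j$. The function $F_j$ and the point $c_{j-1}$ are fixed under $\E_j$. We first show that
\begin{equation}\label{eq:approx}
 \E_j[F_j(c_j)]-F_j(\theta)\le\frac{8G}T+4\nu_j\|c_{j-1}-\theta\|,
\end{equation}
where the last term is omitted for $j=0$.

Each $D_s$ is $2G$-Lipschitz on $\Theta$. If $\lambda_j\ge2G|I_j|$, which includes the case $j=0$, then $0$ minimizes $F_j$ and~\eqref{eq:approx} holds.

Otherwise $\lambda_j<2G|I_j|\le2Gn$, so $\|\gamma_i\|_*\le4G$. Given the previous steps, the mean of $n\gamma_i$ is a subgradient of $F_j$ at $w_i$. By convexity,
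\[
 \E_j[F_j(c_j)]-F_j(\theta)\le\frac1n\sum_{i=1}^n\E_j\big[F_j(w_i)-F_j(\theta)\big]
 \le\E_j\sum_{i=1}^n\gamma_i^\top(w_i-\theta).
\]
Lemma~\ref{lem:center}, with $4G$ in place of $G$, now gives~\eqref{eq:approx}.

Let $e_j=\nu_j\E\|c_j-\theta\|$ and $e_{-1}=0$. Apply~\eqref{eq:key} at $c=c_j$, multiply by $1/(8m)$, and take expectations. Using~\eqref{eq:approx} and $\nu_j=\sqrt2\,\nu_{j-1}$, we get
\[
 e_j\le\frac{\E[B_j]}{8m}+\frac{\E[D_{I_j}(\theta)]}{4m}+\frac GT+\frac{e_{j-1}}{\sqrt2}.
\]
We sum over $j$. Each round lies in at most $m$ windows, and $1-1/\sqrt2\ge1/4$. Hence
\[
 \sum_je_j\le\frac1{2m}\sum_j\E[B_j]+\E\sum_{t=1}^TD_t(\theta)+4G.
\]
By~\eqref{eq:identity} and Lemma~\ref{lem:center},
\[
 \E[\Reg_T(\theta)]\le2G+\sum_je_j-\E\sum_{t=1}^TD_t(\theta),
\]
and the bound follows. There are $T$ prediction steps and at most $\sum_{j<J}2^j\le2T$ replay steps. Each evaluates one subgradient of a loss, since the vectors $g_s$ are stored. On an $\ell_1$-ball, each step costs $O(d)$ by Lemma~\ref{lem:center}. \qed

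\subsection{Proof of Theorem~\ref{thm:ls}}\label{app:ls}

Let $\ell_t(\theta)=(y_t-x_t^\top\theta)^2$. The proof of~\eqref{eq:session} used only three facts: $\|g_t\|_*\le G$, $D_t\ge0$, and $D_t-\ell_t$ is affine. They all hold for~\eqref{eq:clip}, so~\eqref{eq:session} remains valid.

Put $\delta_t=\hat y_t-x_t^\top\theta$, so that $D_t(\theta)=\delta_t^2$. The regret in round $t$ is
\[
 r_t:=(y_t-\hat y_t)^2-(y_t-x_t^\top\theta)^2=2(\hat y_t-y_t)\delta_t-\delta_t^2 .
\]
Clipping and $|y_t|\le Y$ ensure that $(\hat y_t-y_t)(x_t^\top\theta_t-\hat y_t)\ge0$. Therefore
\begin{equation}\label{eq:late}
 r_t+D_t(\theta)\le g_t^\top(\theta_t-\theta).
\end{equation}
Maximizing over $\delta_t$ also gives
\begin{equation}\label{eq:early}
 r_t+\tfrac14D_t(\theta)\le\tfrac43(\hat y_t-y_t)^2\le6Y^2 .
\end{equation}
We use~\eqref{eq:early} for $t<2^{j_0}$, and~\eqref{eq:late} with~\eqref{eq:session} for the sessions $j\ge j_0$. This yields
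\[
 \sum_{t=1}^Tr_t+\frac14\sum_{t=1}^TD_t(\theta)
 \le6Y^22^{j_0}+8Y+\frac1{8m}\sum_{j=j_0}^{J-1}B_j+\frac14\sum_{t=1}^TD_t(\theta),
\]
and the residuals cancel. By~\eqref{eq:glm} with $\mu=2$ and Lemma~\ref{lem:bias}(ii) with $\rho=0$ and $\beta=1$,
\[
 \frac{B_j}{8m}\lesssim\frac{m\,Y^2\Lambda k}{\phi^2(\widehat\Sigma_j,S)} .
\]
We conclude with $\Lambda\lesssim\ln(dUT)$ and $Y\le Y^2$. \qed

\subsection{Proof of Corollary~\ref{cor:random}}\label{app:random}

Here~\ref{a:lip} holds with $G=4$. Let $x=\ln(2d^2J/\delta)$. Each entry of $x_tx_t^\top$ lies in $[-1,1]$. By the Azuma--Hoeffding inequality and a union bound, the following holds with probability at least $1-\delta$. For every $j\ge1$, all entries of
\[
 \widehat\Sigma_j-\frac1{|I_j|}\sum_{s\in I_j}\E[x_sx_s^\top\mid\cF_{s-1}]
\]
are at most $\sqrt{2x/|I_j|}$ in absolute value. We work on this event.

Fix $S$, and let $k=|S|$ and $\phi^2=\phi^2(\Sigma,S)$. We may assume $\phi^2>0$. In the cone that defines $\phi^2$ we have $\|\Delta\|_1\le4\|\Delta_S\|_1$. Hence
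\begin{equation}\label{eq:conc}
 \phi^2(\widehat\Sigma_j,S)\ge\phi^2-16k\sqrt{2x/|I_j|}\ge\phi^2/2
 \qquad\text{if }|I_j|\ge n_0:=2048\,k^2x/\phi^4 .
\end{equation}
Since $\Delta^\top\Sigma\Delta\le\|\Delta\|_1^2$, we have $\phi^2\le k$, and so $n_0\ge1$. By~\eqref{eq:glm} and~\eqref{eq:conc}, inequality~\eqref{eq:fast} applies with $t_0=2n_0$ and $\kappa=\phi^2/4$. It gives
\[
 \Reg_T(\theta)\lesssim\frac{k\sqrt{\Lambda x}}{\phi^2}+\frac{k\Lambda\ln T}{\phi^2}
 \lesssim\frac{k\ln(dT/\delta)\ln T}{\phi^2}.
\]

For Remark~\ref{rem:prefix}, apply the same concentration argument to a single block of $T/2$ independent uniform sign vectors, with $\Sigma$ the identity, $\delta=1/2$ and $x=\ln(4d^2)$. Since $\phi^2\ge1$ for the identity, some realization has compatibility constant at least $1/2$ for all $S$ with $|S|\le k$. Averaging its Gram matrix with any positive semidefinite matrix leaves a constant of at least $1/4$. \qed

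\end{document}
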